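\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper,textwidth=14.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\Oe}{\Omega_\epsilon}
\newcommand{\Ge}{\Gamma_\epsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\oR}{\overline{R}}
\newcommand{\uR}{\underline{R}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Homogenization of a dissolution and precipitation model with a pointwise law for the microscopic free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

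\begin{abstract}
We study the diffusion of a solute in a porous medium of period $\e$ whose pore walls move by precipitation and dissolution. The normal velocity at each point of a wall is determined by the concentration at that point. The rate is not averaged over the grains, no symmetry is imposed, and no surface tension is added. We show that, on any time interval on which the formally upscaled model has a smooth solution, the pore-scale free boundary problem has a unique classical solution for small $\e$. The concentration and the rescaled interface differ from their limits by $O(\e)$ in the maximum norm, and for the concentration this order is optimal. Smooth solutions of the upscaled model are constructed for short times in general, and for all times in the setting of Gahn and Pop. For their model with an averaged rate, we also prove that the weak macroscopic solution is unique in dimensions two and three, so that the whole sequence of microscopic solutions converges.
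\end{abstract}

\section{Introduction}

This paper concerns a diffusion equation in a porous medium whose microstructure is changed by the diffusing species. The solute precipitates on the pore walls, or the walls dissolve, so the fluid--solid interface is a free boundary on the scale $\e$ of the pores. Our aim is to justify the upscaled model, with an error estimate, when this boundary obeys the local kinetic law
\begin{equation}\label{eq:law}
V_\e=\e\, g\Big(u,\frac x\e,\nu_\e\Big).
\end{equation}
Here $V_\e$ is the normal velocity, $u$ the concentration and $\nu_\e$ the normal, all taken at the same point $x$ of the interface.

Laws of this type describe crystal growth and mineral dissolution. Van Noorden \cite{vN} upscaled such a model by formal expansions; see also \cite{Schulz}. The outcome is a macroscopic diffusion equation, coupled at every point to a front moving in the unit cell. Gahn and Pop \cite{GP}, and Wiedemann and Peter \cite{WP}, gave rigorous derivations for a simplified problem. In it the grains are balls and the rate is averaged over each sphere, so that \eqref{eq:law} becomes an ordinary differential equation for the radius. The main theorem of \cite{GP} states that a subsequence converges to a weak solution of the macroscopic model. The conclusion of that paper names two open problems: the treatment of a hyperbolic equation for the interface, and uniqueness.

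We address both. For smooth data and small $\e$, the problem with the law \eqref{eq:law} has a unique classical solution as long as the macroscopic solution stays smooth, and the error is $O(\e)$ (Theorem \ref{thm:main}). The grains may have any smooth shape and may change it, the rate may be anisotropic, and the solid may be connected. In the setting of \cite{GP} the result holds on every finite time interval and yields the same macroscopic model (Theorem \ref{thm:macro} and Corollary \ref{cor:balls}). For the averaged model itself we remove the passage to a subsequence, under the original hypotheses, and give a rate for smooth data (Theorem \ref{thm:avg}).

The difficulty is that \eqref{eq:law} is a Hamilton--Jacobi equation, which has no smoothing effect. To prevent a kink in even one cell, two derivatives of the concentration must be controlled on the whole interface, and energy estimates do not give this. We combine three estimates. First, the maximum norm of the homogenization error is bounded by an $L^q$-norm \emph{in time} of the error in the geometry. Second, Schauder estimates on the scale of one cell upgrade this to a rescaled $C^{2+\alpha}$-bound. Third, the Hamilton--Jacobi equation returns a $C^{2+\alpha}$-bound for the error in the geometry, with no loss of derivatives. Because the first estimate is of Volterra type, the three close in an exponentially weighted set on the whole time interval. The individual tools are classical: the transformation of Hanzawa \cite{Hanzawa}, used as in \cite{GP}, first-order correctors \cite{BLP}, the truncation method of De Giorgi and Stampacchia \cite{LSU,Stampacchia}, and characteristics.

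Let us compare with the work that followed \cite{GP,WP}. Stokes flow was added in \cite{GPPW}, again for balls and with convergence along subsequences. In \cite{EM} the inclusions need not be balls, but each is described by one scalar. Eden and H\"ofer \cite{EH} obtain sharp rates, by a relative energy method, for dilute balls with an averaged law and Stokes flow. They describe the law without averaging as currently out of reach. The closest result is due to Eden \cite{Eden26}, who homogenizes an osmosis model with interfaces that change shape. He also uses Schauder's fixed point theorem and H\"older bounds for the traces of the concentration. There, surface tension makes the interface equation parabolic, the time interval is short, the deformations are small, and the convergence is along subsequences, without a rate. Interfaces with a prescribed normal velocity are treated in \cite{Eden19}. Kinetic conditions without surface tension were studied by Friedman and Hu for a single free boundary \cite{FH92}, including a rapidly oscillating one \cite{FH97}. Local existence for the upscaled model with a level set equation in the cell was proved in \cite{GKR}, so part (i) of our Theorem \ref{thm:macro} is a variant of a known result. To our knowledge, the derivation from the pore-scale law \eqref{eq:law} is new.

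Section \ref{sec:model} introduces the microscopic model and its form on a fixed domain, and Section \ref{sec:results} contains the main results. Existence, uniqueness and the error estimate for the microscopic model are proved in Section \ref{sec:micro}. Section \ref{sec:macro} treats the macroscopic model and the averaged law, and Section \ref{sec:concl} discusses what remains open. Two appendices collect the geometric identities and the linear estimates that we use.

\section{The microscopic model}\label{sec:model}

Let $n\ge2$, $T>0$ and $\e^{-1}\in\N$. We fix $\alpha\in(0,1)$ and $q>(n+2)/(1-\alpha)$. The macroscopic domain is the torus $\Omega=\R^n/(\ell_1\Z\times\dots\times\ell_n\Z)$ with $\ell_i\in\N$; for a box with no-flux conditions see Remark \ref{rem:box}. The unit cell is $Y=\R^n/\Z^n$. For a function $\psi(t,x,y)$ with $y\in Y$ we write $\psi^\e(t,x):=\psi(t,x,x/\e)$.

The reference pore space is a connected, $\Z^n$-periodic open set $E\subset\R^n$ with smooth, nonempty boundary. We put $Y^*:=E/\Z^n$ and $\Gamma:=\partial Y^*$, and denote by $\nu$ the unit normal pointing into $E$. Let $I=(r_-,r_+)\ni0$ be a bounded interval such that $(s,r)\mapsto s+r\nu(s)$ maps $\Gamma\times I$ diffeomorphically onto an open set $\mathcal N\subset Y$. A height function $h:\Gamma\to I$ defines an interface and a pore space,
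\[
\Gamma[h]:=\{s+h(s)\nu(s):s\in\Gamma\},\qquad
Y^*[h]:=(Y^*\setminus\mathcal N)\cup\{s+r\nu(s):h(s)<r<r_+\}.
\]
Let $\Oe\subset\Omega$ be the image of $\e E$, and set $\Ge:=\partial\Oe$ and $Q_t:=(0,t)\times\Oe$. In the same way, $h_\e:[0,T]\times\Ge\to I$ defines the moving interface
\[
\Ge(t):=\{x+\e h_\e(t,x)\nu^\e(x):x\in\Ge\}
\]
and the moving pore space $\Oe(t)$. The unit normal of $\Ge(t)$ pointing into $\Oe(t)$ is $\nu_\e$, and $V_\e$ is the velocity in this direction.

\medskip\noindent\textbf{Problem P$_\e$.} Find $\hat u_\e$ and $h_\e$, with given initial values, such that
\begin{equation}\label{eq:P}
\begin{aligned}
\partial_t\hat u_\e-\nabla\cdot(D\nabla\hat u_\e)&=f&&\text{in }\Oe(t),\\
D\nabla\hat u_\e\cdot\nu_\e&=V_\e\,\beta(\hat u_\e)&&\text{on }\Ge(t),\\
V_\e&=\e\,g(\hat u_\e,x/\e,\nu_\e)&&\text{on }\Ge(t).
\end{aligned}
\end{equation}
The function $\beta$ is affine. If $\rho$ is the density of the precipitate, $\beta(u)=\rho-u$ expresses conservation of mass, while $\beta(u)=u-\rho$ gives the equations as written in \cite{GP}. The sign plays no role below.

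\subsection{Transformation to the fixed domain}

Fix an interval $I'=[a_-,a_+]\subset I$ with $a_-<0<a_+$. Choose a smooth function $\zeta$ on $[0,r_+)$ which equals $1$ near $0$, vanishes near $r_+$, and satisfies $-1/a_+<\zeta'\le0$. Define $\xi(s+r\nu(s)):=\zeta(r)\nu(s)$ for $0\le r<r_+$, and $\xi:=0$ in the rest of $Y^*$. Functions on $\Gamma$ or $\Ge$ are extended constantly along the normals. For $h:[0,T]\times\Ge\to I'$ we set
\begin{equation}\label{eq:coef}
\begin{gathered}
S:=x+\e h\,\xi^\e,\qquad F:=\nabla S=\Id+h(\nabla_y\xi)^\e+\xi^\e\otimes\e\nabla h,\qquad J:=\det F,\\
A:=JF^{-1}D(S)F^{-T},\qquad B:=J\,\partial_th\,F^{-1}\xi^\e .
\end{gathered}
\end{equation}
By Appendix \ref{app:geo}, $S(t,\cdot)$ maps $\Oe$ diffeomorphically onto the moving pore space. Moreover, $J$ is a smooth function of $x/\e$ and $h$ alone, and lies between two positive constants. With the Weingarten map $\mathcal W=\nabla_\Gamma\nu$ and $p$ tangential, we define
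\[
N(s,z,p):=\nu(s)-(\Id+z\mathcal W(s))^{-1}p,\qquad
H(u,s,z,p):=|N|\,g\Big(u,s+z\nu(s),\frac N{|N|}\Big).
\]
For general $p\in\R^n$ we insert its tangential part. In terms of $u_\e:=\hat u_\e\circ S$, Problem P$_\e$ takes the following form.

\medskip\noindent\textbf{Problem $\tilde{\rm P}_\e$.} Find $(u,h)=(u_\e,h_\e)$ with $u(0)=u_\e^\ini$ and $h(0)=h_\e^\ini$ such that
\begin{subequations}
\begin{align}
J\partial_tu-\nabla\cdot(A\nabla u)-\e B\cdot\nabla u&=Jf(t,S)&&\text{in }Q_T,\label{eq:Pa}\\
A\nabla u\cdot\nu^\e&=\e J\,\partial_th\,\beta(u)&&\text{on }(0,T)\times\Ge,\label{eq:Pb}\\
\partial_th&=H(u,x/\e,h,\e\nabla_{\Ge}h)&&\text{on }(0,T)\times\Ge.\label{eq:Pc}
\end{align}
\end{subequations}

H\"older norms are measured on the scale of the cells. For $v$ defined on $\overline{\Oe}$, respectively on $[0,T]\times\overline{\Oe}$, we write
\[
|v|_l:=\|v(\e\,\cdot)\|_{C^l(\overline E)},\qquad
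\|v\|_{l,t}:=\|v(\e^2\cdot,\e\,\cdot)\|_{C^{l/2,l}([0,t/\e^2]\times\overline E)} ,
\]
and similarly on $\Ge$. Here $C^{l/2,l}$ is the parabolic H\"older space of \cite{LSU}. Unless stated otherwise, constants $c,C>0$ do not depend on $\e$ or on the microscopic initial values.

\medskip\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $D\in C^\infty(\Omega)^{n\times n}$ is symmetric and positive definite, and $f\in C^\infty([0,T]\times\Omega)$.
\item\label{A2} $g\in C^\infty(\R\times\mathcal N\times\mathbb S^{n-1})$.
\item\label{A3} $u^\ini\in C^\infty(\Omega)$, and $h^\ini\in C^\infty(\Omega\times\Gamma)$ has values in $I$.
\item\label{A4} $u_\e^\ini\in C^{2+\alpha}(\overline{\Oe})$, and $h_\e^\ini\in C^{2+\alpha}(\Ge)$ has values in $I'$. They satisfy \eqref{eq:Pb} at $t=0$, with $\partial_th$ given by \eqref{eq:Pc}. We put
\[
\kappa_\e:=\e+|u^\ini_\e-u^\ini|_{2+\alpha}+|h^\ini_\e-(h^\ini)^\e|_{2+\alpha}.
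\]
\end{enumerate}

\begin{remark}\label{rem:data}
If $h^\ini$ has values in $I'$, there are data with $\kappa_\e\le C\e$. Take $h_\e^\ini=(h^\ini)^\e$ and $u_\e^\ini=u^\ini+\e\,(r\zeta(r))^\e\chi_\e$, where $r$ is the normal coordinate and $\chi_\e$ is a function on $\Ge$. On $\Ge$ we have $u^\ini_\e=u^\ini$ and $\nabla u^\ini_\e=\nabla u^\ini+\chi_\e\nu^\e$. Since $A\nu^\e\cdot\nu^\e\ge c$, condition \eqref{eq:Pb} determines $\chi_\e$, and $|\chi_\e|_{2+\alpha}\le C$. Assumption \ref{A4} also admits individual, non-periodic perturbations of the grains.
\end{remark}

\subsection{Solutions of the micro model}

\begin{definition}
(i) A classical solution of Problem $\tilde{\rm P}_\e$ is a pair $(u,h)$ solving it pointwise, such that $\|u\|_{2+\alpha,T}<\infty$, $h\in C^1([0,T]\times\Ge)$ has values in $I'$, and $\sup_t|h(t)|_{2+\alpha}<\infty$.

(ii) Let $h:[0,T]\times\Ge\to I'$ be Lipschitz. A function $u\in L^2((0,T),H^1(\Oe))$ with $\partial_tu\in L^2((0,T),H^1(\Oe)')$ is a weak solution of \eqref{eq:Pa}--\eqref{eq:Pb} if, for almost every $t$ and all $\phi\in H^1(\Oe)$,
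\[
\mathcal L(u,\phi):=\langle\partial_tu,J\phi\rangle+\int_{\Oe}\big(A\nabla u\cdot\nabla\phi-\e B\cdot\nabla u\,\phi-Jf(t,S)\phi\big)dx+\e\int_{\Ge}J\partial_th\,\beta(u)\phi\,d\sigma=0 .
\]
\end{definition}

For a classical solution, \eqref{eq:Pc} shows that $|\partial_th(t)|_{1+\alpha}$ is bounded. This yields regularity in time. If $|h(t)|_{2+\alpha}+|\partial_th(t)|_{1+\alpha}\le K$ on $[0,T]$, then $|h(t)-h(t')|_{1+\alpha}\le K|t-t'|$, and interpolation gives $|h(t)-h(t')|_2\le CK|t-t'|^\alpha$. Hence
\begin{equation}\label{eq:timereg}
\|h\|_{1+\alpha,T}+\|\e\nabla_{\Ge}h\|_{1+\alpha,T}\le CK .
\end{equation}

\section{Main results}\label{sec:results}

For $h\in C^1(\Gamma)$ with values in $I$, the porosity and the symmetric effective diffusion tensor are given by
\[
\theta[h]:=|Y^*[h]|,\qquad
D^*[x,h]\,p\cdot p:=\min_{w\in H^1(Y^*[h])}\int_{Y^*[h]}D(x)(p+\nabla_yw)\cdot(p+\nabla_yw)\,dy .
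\]
The functions $w$ are periodic, because $Y$ is a torus. Since $E$ is connected, $D^*$ is positive definite.

\medskip\noindent\textbf{Problem P$_0$.} Find $u_0(t,x)$ and $h_0(t,x,s)\in I$ with $u_0(0)=u^\ini$ and $h_0(0)=h^\ini$ such that, with $\theta=\theta[h_0(t,x,\cdot)]$ and $D^*=D^*[x,h_0(t,x,\cdot)]$,
\begin{subequations}
\begin{align}
\theta\,\partial_tu_0-\nabla\cdot(D^*\nabla u_0)&=\theta f+\beta(u_0)\,\partial_t\theta&&\text{in }(0,T)\times\Omega,\label{eq:P0a}\\
\partial_th_0&=H(u_0(t,x),s,h_0,\nabla_\Gamma h_0)&&\text{in }(0,T)\times\Omega\times\Gamma.\label{eq:P0b}
\end{align}
\end{subequations}
Equation \eqref{eq:P0b} says that $\Gamma[h_0(t,x,\cdot)]$ moves with normal velocity $g(u_0(t,x),y,\nu_0)$, where $\nu_0$ is its normal. We call a solution smooth if it is $C^\infty$ up to $t=0$ and $t=T$.

Given a smooth solution, we choose $I'$ so that its interior contains the range of $h_0$. We put
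\[
F_0:=\Id+h_0\nabla_y\xi+\xi\otimes\nabla_yh_0,\qquad J_0:=\det F_0,\qquad A_0:=J_0F_0^{-1}D(x)F_0^{-T}.
\]
Let $w_i(t,x,\cdot)$ be the solutions with mean value zero of the cell problems
\begin{equation}\label{eq:cell}
\nabla_y\cdot\big(A_0(e_i+\nabla_yw_i)\big)=0\ \text{ in }Y^*,\qquad A_0(e_i+\nabla_yw_i)\cdot\nu=0\ \text{ on }\Gamma ,
\end{equation}
and let $u_1:=\sum_iw_i\,\partial_{x_i}u_0$. By elliptic regularity these functions are smooth in $(t,x,y)$. By Appendix \ref{app:geo},
\begin{equation}\label{eq:eff}
\theta=\int_{Y^*}J_0\,dy,\qquad\partial_t\theta=-\int_\Gamma J_0\,\partial_th_0\,d\sigma,\qquad D^*e_i=\int_{Y^*}A_0(e_i+\nabla_yw_i)\,dy .
\end{equation}

Our main result is proved in Section \ref{sec:micro}.

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A4}, and let $(u_0,h_0)$ be a smooth solution of Problem ${\rm P}_0$ on $[0,T]$. There are $\kappa_*,C>0$ such that the following holds whenever $\kappa_\e\le\kappa_*$. Problem $\tilde{\rm P}_\e$ has exactly one classical solution $(u_\e,h_\e)$ on $[0,T]$, and
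\begin{align}
\|u_\e-u_0\|_{2+\alpha,T}+\sup_{t\in[0,T]}\Big(|h_\e-h_0^\e|_{2+\alpha}+|\partial_t(h_\e-h_0^\e)|_{1+\alpha}\Big)&\le C\kappa_\e,\label{eq:main1}\\
\|\nabla u_\e-\nabla u_0-(\nabla_yu_1)^\e\|_{L^2(Q_T)}&\le C\kappa_\e.\label{eq:main2}
\end{align}
\end{theorem}

Suppose that $\kappa_\e=O(\e)$. Since $|S-x|\le C\e$, we obtain $|\hat u_\e-u_0|\le C\e$ and $|\nabla\hat u_\e|\le C$ everywhere in the moving domain. The position of the interface is predicted up to $C\e^2$. Proposition \ref{prop:sharp} shows that the rate for $\hat u_\e$ cannot be improved.

The next result, proved in Section \ref{sec:smooth}, provides the smooth macroscopic solution.

\begin{theorem}\label{thm:macro}
Assume \ref{A1}--\ref{A3}. Let $g$ and each of its derivatives be bounded on $\R\times K\times\mathbb S^{n-1}$ for every compact $K\subset\mathcal N$. Then Problem ${\rm P}_0$ has exactly one smooth solution on $[0,T]$ in each of the following cases.
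\begin{enumerate}[label=(\roman*)]
\item $T\le T_0$, where $T_0>0$ depends only on $\Gamma$, $I$, $g$ and $h^\ini$.
\item $T$ is arbitrary, and neither $h^\ini$ nor $\bar g(u,r):=g(u,s+r\nu(s),\nu(s))$ depends on $s$. Moreover, $\underline r\le h^\ini\le\overline r$ and $\bar g(\cdot,\underline r)\ge0\ge\bar g(\cdot,\overline r)$ for some $\underline r,\overline r\in I$.
\end{enumerate}
\end{theorem}

The \emph{spherical setting} of \cite{GP} is the following. Let $\m=(\frac12,\dots,\frac12)$ and $0<\uR<\oR<\frac12$. Take $\Gamma=\partial B_{\oR}(\m)$, with the pore space outside the ball, and $I=(-\oR,\frac12-\oR)$. The rate is $g=g_0(u,|y-\m|)$, and $h^\ini=R^\ini(x)-\oR$, where
\begin{equation}\label{eq:barrier}
\uR\le R^\ini\le\oR,\qquad g_0(\cdot,\uR)\ge0\ge g_0(\cdot,\oR).
\end{equation}
With $h_0=R_0(t,x)-\oR$, equation \eqref{eq:P0b} becomes $\partial_tR_0=g_0(u_0,R_0)$. For $\beta(u)=u-\rho$, Problem P$_0$ then consists of the macroscopic equations of \cite{GP}. Theorems \ref{thm:main} and \ref{thm:macro}(ii) give the following.

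\begin{corollary}\label{cor:balls}
In the spherical setting, assume \ref{A1}, \ref{A3} and \ref{A4} with $\kappa_\e=O(\e)$, and let $g_0$ be smooth and bounded together with all its derivatives. For every $T>0$ and all sufficiently small $\e$, Problem ${\rm P}_\e$ has a unique classical solution on $[0,T]$, and $|\hat u_\e-u_0|\le C\e$. The boundary of the grain with centre $x$ lies within $C\e^2$ of the sphere $\partial B_{\e R_0(t,x)}(x)$.
\end{corollary}

\begin{remark}\label{rem:box}
Consider the box $\Omega_0=\prod_i(0,\ell_i)$ with no-flux conditions. Let $E$ and $g$ be invariant under the reflections $\mathcal R_i:y_i\mapsto-y_i$, as in the spherical setting. Extend the data by reflection to the torus with side lengths $2\ell_i$, where $D$ is extended by $\mathcal R_iD(\mathcal R_ix)\mathcal R_i$. We call the data \emph{reflection-smooth} if the extensions satisfy \ref{A1} and \ref{A3}. By uniqueness, the solutions on the torus with symmetric data are symmetric. They therefore solve the no-flux problems in $\Omega_0$.
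\end{remark}

Finally, we consider the \emph{averaged model} of \cite{GP}, posed in $\Omega_0$ with no-flux conditions. There $h_\e=\e^{-1}R_\e-\oR$ is constant on each sphere $\Gamma_{\e,k}\subset\Ge$, and $u_\e$ is a weak solution of \eqref{eq:Pa}--\eqref{eq:Pb}. Equation \eqref{eq:Pc} is replaced by
\begin{equation}\label{eq:avg}
\partial_th_\e=\frac1{|\Gamma_{\e,k}|}\int_{\Gamma_{\e,k}}g_0(u_\e,\oR+h_\e)\,d\sigma\qquad\text{on }\Gamma_{\e,k}.
\end{equation}
The hypotheses of \cite{GP} include \eqref{eq:barrier} and
\begin{equation}\label{eq:rough}
\begin{gathered}
D\in C^0(\overline{\Omega_0})^{n\times n}\text{ symmetric and coercive},\qquad f\in C^0([0,T]\times\overline{\Omega_0}),\\
g_0\in C^1(\R^2)\cap W^{1,\infty}(\R^2),\qquad u^\ini\in H^1(\Omega_0),\qquad R^\ini\in L^\infty(\Omega_0).
\end{gathered}
\end{equation}
A \emph{weak macroscopic solution} is a pair $u_0\in L^2((0,T),H^1(\Omega_0))$, $R_0\in W^{1,\infty}((0,T),L^\infty(\Omega_0))$ such that $\partial_tR_0=g_0(u_0,R_0)$, $R_0(0)=R^\ini$, $(\theta u_0)(0)=\theta(0)u^\ini$, and
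\[
\partial_t(\theta u_0)-u_0\,\partial_t\theta-\nabla\cdot(D^*\nabla u_0)=\theta f+\beta(u_0)\,\partial_t\theta\qquad\text{in }L^2((0,T),H^1(\Omega_0)').
\]
By \cite[Theorem 2]{GP}, along a subsequence $u_\e$ converges strongly in the two-scale sense, and $\e^{-1}R_\e$ converges in every $L^p$ with $p<\infty$, to such a pair. The following is proved in Section \ref{sec:avg}.

\begin{theorem}\label{thm:avg}
Assume \eqref{eq:barrier} and \eqref{eq:rough}.
\begin{enumerate}[label=(\roman*)]
\item If $n\in\{2,3\}$, there is at most one weak macroscopic solution. In particular, under the hypotheses of \cite[Theorem 2]{GP} the whole sequence converges.
\item Let $n\ge2$, let the data be reflection-smooth, and let $g_0$ be as in Corollary \ref{cor:balls}. Let $(u_0,R_0)$ be the smooth macroscopic solution. Then every weak solution of the averaged model with radii in $[\e\uR,\e\oR]$ satisfies
\[
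\|u_\e-u_0\|_{L^\infty}+\|\e^{-1}R_\e-R_0\|_{L^\infty}\le C\big(\e+\|u_\e^\ini-u^\ini\|_{L^\infty}+\|\e^{-1}R_\e^\ini-R^\ini\|_{L^\infty}\big).
\]
\end{enumerate}
\end{theorem}

Together with Corollary \ref{cor:balls}, part (ii) shows that averaging the rate changes the concentration only by $O(\e)$.

\section{Existence of a microscopic solution and error estimates}\label{sec:micro}

In this section $(u_0,h_0)$ is a fixed smooth solution of Problem P$_0$. We first estimate the concentration for a given geometry, and then the geometry for a given concentration. The labels \ref{B1}--\ref{B5} refer to Appendix \ref{app:lin}.

\subsection{The concentration for a given geometry}

We need the classical maximum estimate with a constant that does not depend on the perforation.

\begin{lemma}\label{lem:sup}
Let $J$ be Lipschitz on $Q_T$ with $c\le J\le C$ and $|\partial_tJ|\le C$. Let $A$ be a bounded matrix field with $Ap\cdot p\ge c|p|^2$. Suppose that $z\in L^2((0,T),H^1(\Oe))\cap H^1((0,T),H^1(\Oe)')$ satisfies
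\begin{equation}\label{eq:struct}
\Big|\langle\partial_tz,J\phi\rangle+\int_{\Oe}A\nabla z\cdot\nabla\phi\,dx\Big|\le\int_{\Oe}\Big[\big(\gamma(t)+C|z|\big)\big(|\phi|+|\nabla\phi|\big)+C|\nabla z||\phi|\Big]dx
\end{equation}
for almost every $t$ and all $\phi\in H^1(\Oe)$, where $0\le\gamma\in L^q(0,T)$. Then, for $0<t\le T$,
\[
\|z\|_{L^\infty(Q_t)}+\|\nabla z\|_{L^2(Q_t)}\le C\big(\|z(0)\|_{L^\infty(\Oe)}+\|\gamma\|_{L^q(0,t)}\big).
\]
\end{lemma}

\begin{proof}
The gradient estimate follows from the choice $\phi=z$ and Gronwall's lemma. For the maximum estimate, fix $t$. By homogeneity we may assume $\|z(0)\|_{L^\infty}+\|\gamma\|_{L^q(0,t)}\le1$. For $k\ge1$ put $w:=(z-k)_+$ and
\[
\mu_k(t'):=|\{z(t',\cdot)>k\}|,\qquad\mu(k):=\int_0^t\mu_k\,dt'.
\]
We have $2\langle\partial_tz,Jw\rangle=\frac d{dt}\int Jw^2-\int\partial_tJ\,w^2$, and $|z|=k+w$ where $w>0$. Thus \eqref{eq:struct} with $\phi=w$ and Young's inequality give
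\[
\frac d{dt}\int_{\Oe}Jw^2\,dx+c\int_{\Oe}|\nabla w|^2dx\le C\int_{\Oe}w^2dx+C(\gamma+k)^2\mu_k .
\]
Since $w(0)=0$ and $\mu_k\le|\Omega|$, the inequalities of Gronwall and H\"older yield
\begin{equation}\label{eq:DG}
\sup_{(0,t)}\|w\|_{L^2(\Oe)}^2+\|\nabla w\|^2_{L^2(Q_t)}\le Ck^2\mu(k)^{1-2/q}.
\end{equation}
By \ref{B1}, the right-hand side also bounds $\|w\|^2_{L^r(Q_t)}$ for $r=2(n+2)/n$.

Let $K\ge2$ and $k_j:=K(2-2^{-j})$. Chebyshev's inequality gives
\[
\mu(k_{j+1})\le C2^{rj}\mu(k_j)^{1+\vartheta},\qquad 1+\vartheta:=\frac{n+2}n\Big(1-\frac2q\Big)>1,
\]
with $C$ independent of $K$. By induction, $\mu(k_j)\le2^{-rj/\vartheta}\mu(K)$, provided that $C\mu(K)^\vartheta\le2^{-r/\vartheta}$. On the other hand, \eqref{eq:DG} with $k=1$ shows that $\mu(K)\le C(K-1)^{-2}$. So the condition holds for some $K$ independent of $\e$ and $t$, and then $z\le2K$ in $Q_t$. The same argument applies to $-z$.
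\end{proof}

\begin{proposition}\label{prop:comp}
Let $h:[0,T]\times\Ge\to I'$ be Lipschitz. Suppose that
\[
\delta(t):=|h(t)-h_0^\e(t)|_1+|\partial_t(h-h_0^\e)(t)|_0\le L\qquad\text{for almost every }t,
\]
and let $u$ be a weak solution of \eqref{eq:Pa}--\eqref{eq:Pb}. Then, for $0<t\le T$ and with $C$ depending on $L$,
\[
\|u-u_0\|_{L^\infty(Q_t)}+\|\nabla u-\nabla u_0-(\nabla_yu_1)^\e\|_{L^2(Q_t)}\le C\big(\e+\|u(0)-u^\ini\|_{L^\infty}+\|\delta\|_{L^q(0,t)}\big).
\]
\end{proposition}

\begin{proof}
Put $u_a:=u_0+\e u_1^\e$ and $\Sigma:=A_0(\nabla u_0+\nabla_yu_1)$. We claim that
\begin{equation}\label{eq:res}
|\mathcal L(u_a,\phi)|\le C(\e+\delta(t))\,\|\phi\|_{W^{1,1}(\Oe)} .
\end{equation}
A point in the support of $\xi^\e$ lies within $C\e$ of its foot point on $\Ge$. Hence $F=F_0^\e+O(\e+\delta)$ uniformly in $x$, and likewise for $J$ and $A$. Also, $B$ is bounded and $S=x+O(\e)$. It follows that
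\begin{gather*}
J(\partial_tu_a-f(t,S))=J_0^\e(\partial_tu_0-f)+O(\e+\delta),\qquad A\nabla u_a=\Sigma^\e+O(\e+\delta),\\
\e B\cdot\nabla u_a=O(\e),\qquad J\partial_th\,\beta(u_a)=(J_0\partial_th_0)^\e\beta(u_0)+O(\e+\delta)\ \text{ on }\Ge .
\end{gather*}
By \eqref{eq:cell}, $\nabla_y\cdot\Sigma=0$ in $Y^*$ and $\Sigma\cdot\nu=0$ on $\Gamma$. Therefore $\int\Sigma^\e\cdot\nabla\phi=-\int(\nabla_x\cdot\Sigma)^\e\phi$. We estimate the error on $\Ge$ by the trace inequality in \ref{B1} and obtain
\[
\mathcal L(u_a,\phi)=\int_{\Oe}G^\e\phi\,dx+\e\int_{\Ge}G_\Gamma^\e\phi\,d\sigma+O\big((\e+\delta)\|\phi\|_{W^{1,1}}\big),
\]
where $G:=J_0(\partial_tu_0-f)-\nabla_x\cdot\Sigma$ and $G_\Gamma:=J_0\partial_th_0\,\beta(u_0)$.

By \eqref{eq:eff} and \eqref{eq:P0a}, we have $\int_{Y^*}G\,dy+\int_\Gamma G_\Gamma\,d\sigma=0$ for all $(t,x)$. So the Neumann problem $\Delta_y\psi=G$ in $Y^*$, $\nabla_y\psi\cdot\nu=G_\Gamma$ on $\Gamma$, has a solution with mean value zero, which is smooth in $(t,x,y)$. With $\Theta:=\nabla_y\psi$ we have $G^\e=\e\nabla\cdot(\Theta^\e)-\e(\nabla_x\cdot\Theta)^\e$. Since the outer normal of $\Oe$ is $-\nu^\e$, integration by parts gives
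\[
\int_{\Oe}G^\e\phi\,dx+\e\int_{\Ge}G_\Gamma^\e\phi\,d\sigma=-\e\int_{\Oe}\big(\Theta^\e\cdot\nabla\phi+(\nabla_x\cdot\Theta)^\e\phi\big)dx .
\]
This proves \eqref{eq:res}.

Since $\beta$ is affine, the difference $z:=u-u_a$ satisfies
\[
\langle\partial_tz,J\phi\rangle+\int_{\Oe}A\nabla z\cdot\nabla\phi\,dx=\e\int_{\Oe}B\cdot\nabla z\,\phi\,dx-\e\beta'\int_{\Ge}J\partial_th\,z\phi\,d\sigma-\mathcal L(u_a,\phi).
\]
We apply the trace inequality to $z\phi$ and obtain \eqref{eq:struct} with $\gamma=C(\e+\delta)$. As $J$ depends only on $x/\e$ and $h$, we have $|\partial_tJ|\le C$. The assertion follows from Lemma \ref{lem:sup}, because $u_a-u_0$ and $\nabla u_a-\nabla u_0-(\nabla_yu_1)^\e$ are $O(\e)$.
\end{proof}

\subsection{The geometry for a given concentration}

\begin{lemma}\label{lem:HJ}
There is $\omega_*\in(0,1]$ with the following property. Let $\omega:(0,T]\to[\kappa_\e,\omega_*]$ be nondecreasing, and let $U$ satisfy $\|U-u_0\|_{2+\alpha,t}\le\omega(t)$ for all $t\in(0,T]$. Then
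\begin{equation}\label{eq:HJ}
\partial_th=H(U,x/\e,h,\e\nabla_{\Ge}h),\qquad h(0)=h_\e^\ini,
\end{equation}
has a unique solution $h\in C^1([0,T]\times\Ge)$ with values in $I'$. It satisfies
\begin{align}
|h(t)-h_0^\e(t)|_{2+\alpha}+|\partial_t(h-h_0^\e)(t)|_{1+\alpha}&\le C\omega(t),\label{eq:HJ1}\\
\|h\|_{1+\alpha,T}+\|\e\nabla_{\Ge}h\|_{1+\alpha,T}+\|\partial_th\|_{1+\alpha,T}&\le C.\label{eq:HJ2}
\end{align}
The constants do not depend on $\omega$ or $U$.
\end{lemma}

\begin{proof}
We use the variable $s=x/\e\in\partial E$ and do not rescale time. In this proof $\nabla=(\partial_1,\dots,\partial_n)$ is the tangential gradient on $\partial E$. With $v:=U-u_0$ and $\eta:=h-h_0^\e$, equation \eqref{eq:HJ} reads
\begin{equation}\label{eq:eta}
\partial_t\eta=G(t,s,v,\eta,\nabla\eta)+e,
\end{equation}
where
\begin{align*}
G(t,s,v,z,p)&:=H(u_0+v,s,h_0^\e+z,\nabla h_0^\e+p)-H(u_0,s,h_0^\e,\nabla h_0^\e),\\
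e&:=H(u_0,s,h_0^\e,\nabla h_0^\e)-\partial_th_0^\e .
\end{align*}
The gradient $\nabla h_0^\e$ differs from $(\nabla_\Gamma h_0)^\e$ by the tangential part of $\e(\nabla_xh_0)^\e$. So \eqref{eq:P0b} gives $|e(t)|_{2+\alpha}\le C\e$. Choose $d\in(0,1]$ such that $h_0+z\in I'$ for $|z|\le2d$. For $|v|\le1$, $|z|\le2d$ and $|p|\le2$, all derivatives of $G$ are bounded uniformly in $\e$. Moreover, $G(t,s,0,0,0)=0$.

\emph{Step 1: Local existence.} Suppose that $|\eta(t_0)|_{2+\alpha}\le d$. The Hamiltonian
\[
\tilde G(t,s,z,p):=G(t,s,v(t,s),z,p)+e(t,s)
\]
is uniformly bounded in $C^{2+\alpha}$ with respect to $(s,z,p)$, and its derivatives up to order two in these variables are continuous in $t$. In local cotangent coordinates on $\partial E$, the characteristic system is
\[
\dot s=-\tilde G_p,\qquad\dot p=\tilde G_s+p\,\tilde G_z,\qquad\dot z=\tilde G-p\cdot\tilde G_p .
\]
Its right-hand side is bounded in $C^{1+\alpha}$. Hence there is $\tau_0>0$, independent of $\e$, $t_0$ and $U$, such that the following holds for $t\in[t_0,t_0+\tau_0]\cap[0,T]$. The characteristics starting on the graph of $(\eta(t_0),\nabla\eta(t_0))$ stay in $\{|z|\le2d,\ |p|\le2\}$. They depend on the initial point with bounded $C^{1+\alpha}$-norm. Their $s$-component is $C^1$-close to the identity, and is therefore a diffeomorphism.

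The transported surface is thus the graph of a pair $(\eta(t),P(t))$ that is bounded in $C^{1+\alpha}$. Along the characteristics, the form $\Lambda=dz-p\cdot ds$ satisfies $\dot\Lambda=\tilde G_z\Lambda$, and it vanishes on the initial graph. Hence $P=\nabla\eta$, and the equation for $z$ shows that $\eta$ solves \eqref{eq:eta}. No time derivative of $\tilde G$ is needed here. We conclude that $|\eta(t)|_{2+\alpha}\le C_0$ on this interval, for a uniform constant $C_0$.

\emph{Step 2: Estimate.} Let $\eta$ solve \eqref{eq:eta} on $[0,t_1]$, with $|\eta|\le2d$, $|\nabla\eta|\le2$ and $|\eta(t)|_{2+\alpha}\le C_0$. By the equation and \eqref{eq:timereg}, the vector $Z:=(\eta,\nabla\eta)$ is $C^1$ in $(t,s)$. Put $b:=G_p(t,s,v,\eta,\nabla\eta)$. This is a tangential field with $|b(t)|_{1+\alpha}\le C$. We differentiate \eqref{eq:eta} and use that $\partial_i\partial_j-\partial_j\partial_i$ is a first-order operator with smooth periodic coefficients. This gives
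\[
\partial_tZ-b\cdot\nabla Z=G_1(t,s,v,\nabla v,Z)+(e,\nabla e),
\]
where $G_1$ is smooth, with uniformly bounded derivatives, and $G_1(t,s,0,0,0)=0$. By the mean value formula, the $C^{1+\alpha}$-norm of the right-hand side is at most $C(|v|_{2+\alpha}+|Z|_{1+\alpha}+\e)$. From \ref{B5} we get
\[
|Z(t)|_{1+\alpha}\le C\kappa_\e+C\int_0^t\big(\omega(t')+|Z(t')|_{1+\alpha}\big)dt'.
\]
Gronwall's lemma yields $|\eta(t)|_{2+\alpha}\le C_1\omega(t)$, where $C_1\ge1$ does not depend on $t_1$.

\emph{Step 3: Continuation.} Take $\omega_*:=d/C_1$. Then Step 2 restores the hypothesis of Step 1 at the end of each interval of length $\tau_0$. So $\eta$ exists on $[0,T]$. The bound for $\partial_t\eta$ in \eqref{eq:HJ1} follows from \eqref{eq:eta}. Estimate \eqref{eq:HJ2} follows from \eqref{eq:timereg} and \eqref{eq:HJ}.

Finally, the difference $\tilde\eta$ of two $C^1$-solutions satisfies $|\partial_t\tilde\eta|\le C|\tilde\eta|$ at its spatial extrema. Hence it vanishes.
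\end{proof}

\subsection{Existence for the coupled model}

\begin{proof}[Proof of Theorem \ref{thm:main}: existence and estimates]
For $M,\lambda\ge1$, to be chosen, put $\omega(t):=M\kappa_\e e^{\lambda t}$ and
\[
\mathcal K:=\big\{U:\ U(0)=u_\e^\ini,\quad\|U-u_0\|_{2+\alpha,t}\le\omega(t)\ \text{ for all }t\in(0,T]\big\}.
\]
This set is convex and compact in $C^0(\overline{Q_T})$, and it contains $u_0+u_\e^\ini-u^\ini$. We assume that
\begin{equation}\label{eq:small}
M\kappa_\e e^{\lambda T}\le\omega_*,\qquad\e^2\le\min\{T,1/\lambda\}.
\end{equation}
Under this condition, the constants below do not depend on $M$ or $\lambda$.

Given $U\in\mathcal K$, let $h$ be the solution of \eqref{eq:HJ}. Let $u=\mathcal TU$ solve the linear problem \eqref{eq:Pa}--\eqref{eq:Pb} with this $h$ and with $u(0)=u_\e^\ini$. In the variables $\tau=t/\e^2$ and $y=x/\e$, the problem for $v:=u-u_0$ reads
\begin{align*}
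J\partial_\tau v-\nabla_y\cdot(A\nabla_yv)-\e^2B\cdot\nabla_yv&=\e\nabla_y\cdot(A\nabla u_0)+\e^2J\big(f(t,S)-\partial_tu_0\big)+\e^3B\cdot\nabla u_0,\\
A\nabla_yv\cdot\nu-\e^2\beta'J\partial_th\,v&=-\e A\nabla u_0\cdot\nu+\e^2J\partial_th\,\beta(u_0),
\end{align*}
in $E$ and on $\partial E$, respectively. By \eqref{eq:HJ2}, the functions $J$, $A$, $B$ and $\partial_th$ are uniformly bounded in $\|\cdot\|_{1+\alpha,T}$. So the two right-hand sides are $O(\e)$ in $\|\cdot\|_{\alpha,T}$ and $\|\cdot\|_{1+\alpha,T}$, respectively. The data are compatible by \ref{A4}, since $U(0)=u^\ini_\e$. By \ref{B2}, the solution exists, is unique, and satisfies
\[
\|u-u_0\|_{2+\alpha,t}\le C\big(\kappa_\e+\|u-u_0\|_{L^\infty(Q_t)}\big)\qquad\text{for }\e^2\le t\le T .
\]
By \eqref{eq:HJ1}, Proposition \ref{prop:comp} applies with $\delta\le C\omega\le C$. Since $\|\omega\|_{L^q(0,t)}\le\lambda^{-1/q}\omega(t)$, we find $C_*\ge1$ such that
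\[
\|u-u_0\|_{2+\alpha,t}\le C_*\big(\kappa_\e+\lambda^{-1/q}\omega(t)\big)\qquad\text{for }\e^2\le t\le T.
\]
For $t<\e^2$ we use the estimate at time $\e^2$, together with $\omega(\e^2)\le3\omega(t)$. Now choose
\[
M:=2C_*,\qquad\lambda:=(6C_*)^q .
\]
Then $\|u-u_0\|_{2+\alpha,t}\le\omega(t)$ for all $t$, that is, $\mathcal T\mathcal K\subset\mathcal K$. With $M$ and $\lambda$ fixed, we choose $\kappa_*$ so that $\kappa_\e\le\kappa_*$ implies \eqref{eq:small}.

The map $\mathcal T$ is continuous. Indeed, let $U_j\to U$ uniformly in $\mathcal K$. By the bounds above and the Arzel\`a--Ascoli theorem, every subsequence of $(h_j,\mathcal TU_j)$ has a further subsequence which converges together with all derivatives that occur in the equations. The limit solves \eqref{eq:HJ} and \eqref{eq:Pa}--\eqref{eq:Pb} for $U$. Both problems are uniquely solvable, so $\mathcal TU_j\to\mathcal TU$.

Schauder's theorem gives a fixed point $u_\e$. Together with the corresponding $h_\e$, it is a classical solution. Estimate \eqref{eq:main1} follows from $u_\e\in\mathcal K$ and \eqref{eq:HJ1}, and \eqref{eq:main2} follows from Proposition \ref{prop:comp}.
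\end{proof}

\subsection{Uniqueness and optimality}

\begin{proof}[Proof of Theorem \ref{thm:main}: uniqueness]
Let $(u^1,h^1)$ and $(u^2,h^2)$ be classical solutions. It suffices to show that they agree on $[0,\tau]$ for some $\tau\in(0,1]$, because the argument can be restarted at the last time up to which they agree. In this proof the constants may depend on $\e$ and on both solutions, but not on $\tau$. We write $\|\cdot\|_{(l)}$ for the unscaled $C^{l/2,l}$-norm over $[0,\tau]$. Put
\[
w:=u^1-u^2,\qquad\eta:=h^1-h^2,\qquad X:=\|w\|_{(1+\alpha)} .
\]
Since $w(0)=0$, we have $\|w\|_{(\alpha)}+\|\nabla w\|_{L^\infty}\le C\tau^{\alpha/2}X$.

Subtracting the equations \eqref{eq:Pc} gives
\begin{equation}\label{eq:diff}
\partial_t\eta-b\cdot\nabla_{\Ge}\eta=c_1\eta+c_2w ,
\end{equation}
where $b,c_1,c_2$ are bounded in $\|\cdot\|_{(1+\alpha)}$ by \eqref{eq:timereg}. By \ref{B5} and Gronwall's lemma, $|\eta(t)|_{1+\alpha}\le C\tau X$. Then \eqref{eq:diff} gives $|\partial_t\eta(t)|_\alpha\le CX$. Interpolation yields
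\[
|\eta(t)-\eta(t')|_1\le C(\tau X)^{1-\alpha}(X|t-t'|)^\alpha .
\]
Using \eqref{eq:diff} once more, we arrive at
\begin{equation}\label{eq:diff2}
\|\eta\|_{(\alpha)}+\|\nabla_{\Ge}\eta\|_{(\alpha)}+\|\partial_t\eta\|_{(\alpha)}\le C\tau^{\alpha/2}X .
\end{equation}

The function $w$ solves $J^1\partial_tw-\nabla\cdot(A^1\nabla w+G)=G_0$ in $Q_\tau$, and $(A^1\nabla w+G)\cdot\nu^\e=G_1$ on $\Ge$. Here
\begin{align*}
G&=(A^1-A^2)\nabla u^2,\qquad G_1=\e\big(J^1\partial_th^1\beta(u^1)-J^2\partial_th^2\beta(u^2)\big),\\
G_0&=(J^2-J^1)\partial_tu^2+\e\big(B^1\cdot\nabla u^1-B^2\cdot\nabla u^2\big)+J^1f(t,S^1)-J^2f(t,S^2).
\end{align*}
The functions $G$ and $G_1$ vanish at $t=0$. By \eqref{eq:diff2} and the bounds for $w$,
\[
\|G\|_{(\alpha)}+\|G_1\|_{(\alpha)}+\|G_0\|_{L^\infty}\le C\tau^{\alpha/2}X .
\]
We divide by $J^1$ and move this factor into the divergence. The additional term $\nabla(1/J^1)\cdot(A^1\nabla w+G)$ is also bounded by $C\tau^{\alpha/2}X$. Now \ref{B3} gives $X\le C\tau^{\alpha/2}X$. Hence $w=0$ and $\eta=0$ for small $\tau$.
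\end{proof}

\begin{proposition}\label{prop:sharp}
In Theorem \ref{thm:main}, let $\kappa_\e=O(\e)$. Suppose that $D(x)\nabla u_0(t,x)\cdot\nu_0\ne0$ for some $(t,x)$ and some normal $\nu_0$ of $\Gamma[h_0(t,x,\cdot)]$. Then $\sup_{\Oe(t)}|\hat u_\e(t)-u_0(t)|\ge c\e$ for small $\e$.
\end{proposition}

If the solid has a bounded component, every unit vector occurs as a normal. The hypothesis then holds whenever $u_0(t,\cdot)$ is not constant.

\begin{proof}
By \eqref{eq:main1}, there is a point of $\Ge(t)$ within $C\e$ of $x$ at which $\nu_\e=\nu_0+O(\e)$. There $D\nabla\hat u_\e\cdot\nu_\e=O(\e)$ by \eqref{eq:P}, so $|\nabla(\hat u_\e-u_0)|\ge c$. Hence $v:=(\hat u_\e-u_0)\circ S$, taken at time $t$, satisfies $|v|_1\ge c\e$. On the other hand, $|v|_2\le C\e$ by \eqref{eq:main1}. The interpolation inequality $|v|_1^2\le C|v|_0|v|_2$ gives the claim.
\end{proof}

\section{Analysis of the macroscopic model}\label{sec:macro}

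\subsection{Smooth solutions}\label{sec:smooth}

\begin{proof}[Proof of Theorem \ref{thm:macro}]
\emph{Step 1: The cell evolution.} For $x\in\Omega$ and $v\in C^0([0,T])$, consider
\[
\partial_th=H(v(t),s,h,\nabla_\Gamma h),\qquad h(0)=h^\ini(x,\cdot).
\]
In both cases of the theorem, this problem has a unique solution on $[0,T]$ with values in a fixed compact interval $I'\subset I$. Moreover, $\|h(t)\|_{C^j(\Gamma)}\le C_j$ for every $j$, uniformly in $x$ and $v$. In case (i), this follows from Step 1 in the proof of Lemma \ref{lem:HJ}, since the Hamiltonian is smooth with bounds independent of $v$. In case (ii), $h$ solves $\partial_th=\bar g(v,h)$ and stays in $[\underline r,\overline r]$.

Now let $v\in C^{(1+\alpha)/2,1+\alpha}([0,T]\times\Omega)$, and solve the problem for each $x$ with $v(\cdot,x)$. The derivative $\varphi=\partial_{x_i}h$, obtained as a limit of difference quotients, solves
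\[
\partial_t\varphi-H_p\cdot\nabla_\Gamma\varphi=H_z\varphi+H_u\,\partial_{x_i}v .
\]
The coefficients are bounded in every $C^j(\Gamma)$. By \ref{B5},
\[
\|\partial_th(t,x)\|_{C^j(\Gamma)}\le C_j,\qquad\|\nabla_xh(t,x)\|_{C^j(\Gamma)}\le C_j\Big(1+\int_0^t|\nabla v(t',x)|\,dt'\Big).
\]
Higher derivatives in $x$, and their differences, solve linear equations of the same type, and time derivatives are given by the equation. Thus, if $v\in C^{l/2,l}$ with $l>1$ and $l\notin\N$, then $h$ has the same regularity in $(t,x)$, with values in any $C^j(\Gamma)$.

\emph{Step 2: The fixed point map.} We use \eqref{eq:cell}, \eqref{eq:eff} and the Lax--Milgram lemma. They show that $\theta$ and $D^*$ are smooth functions of $(x,h)\in\Omega\times C^1(\Gamma)$. On the heights from Step 1, they are uniformly positive and have bounded derivatives. Put
\[
a:=D^*/\theta,\qquad b:=(\nabla\cdot D^*)/\theta,\qquad b_0:=\partial_t\theta/\theta .
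\]
Then $a$ is uniformly elliptic and bounded, and
\begin{equation}\label{eq:ab}
|\partial_ta|+|b_0|\le C,\qquad|\nabla a|+|b|\le C\Big(1+\int_0^t|\nabla v|\,dt'\Big),
\end{equation}
with constants independent of $v$. Moreover, $v\in C^{l/2,l}$ implies $a,b,b_0\in C^{(l-1)/2,l-1}$. Let $u=\mathcal Tv$ solve
\[
\partial_tu-a:\nabla^2u=b\cdot\nabla u+b_0\,\beta(u)+f,\qquad u(0)=u^\ini .
\]
By \ref{B2}, $\mathcal T$ maps bounded sets of $C^{(1+\alpha)/2,1+\alpha}$ to bounded sets of $C^{1+\alpha/2,2+\alpha}$. So it is compact, and by uniqueness for the linear problem it is continuous. A fixed point solves Problem P$_0$, and it is smooth by repeated use of \ref{B2}. By Schaefer's theorem, it remains to bound all solutions of $v=\mu\mathcal Tv$ with $\mu\in[0,1]$.

\emph{Step 3: A priori bound.} Such a function $v$ solves the same equation, with $u^\ini$, $f$ and $\beta(0)$ multiplied by $\mu$. The maximum principle gives $\|v\|_{L^\infty}\le C$. Let $X(t)$ be the sum of the $L^q((0,t)\times\Omega)$-norms of $v$, $\partial_tv$ and $\nabla^2v$. By the choice of $q$ and \cite[Lemma II.3.3]{LSU}, $X(t)$ controls the $C^{(1+\alpha)/2,1+\alpha}$-norm on $[0,t]$.

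We bound $X$ successively at the multiples of a number $\tau$ that does not depend on $v$. Suppose that $X(t_0)\le K$, and let $t_1:=\min\{t_0+\tau,T\}$. By \eqref{eq:ab}, $|\nabla a|+|b|\le C(K)$ for $t\le t_0$. For $t_0\le t\le t_1$ we have $|a(t,x)-a(t_0,x)|\le C\tau$. Hence, on parabolic cylinders of a small radius $r=r(K)$, the oscillation of $a$ is at most $C\tau$, with $C$ independent of $K$. We choose $\tau$ so that this is below the threshold $\delta_0$ in \ref{B4}. With norms taken over $(0,t_1)\times\Omega$, we obtain
\[
X(t_1)\le C\|b\|_{L^{2q}}\|\nabla v\|_{L^{2q}}+C(K).
\]
Splitting the integral in \eqref{eq:ab} at $t_0$ gives $\|b\|_{L^{2q}}\le C(K)+C\tau\|\nabla v\|_{L^{2q}}$. The Gagliardo--Nirenberg inequality gives $\|\nabla v\|_{L^{2q}}^2\le C\|v\|_{L^\infty}\|\nabla^2v\|_{L^q}\le CX(t_1)$. Altogether,
\[
X(t_1)\le C(K)\big(1+X(t_1)^{1/2}\big)+C\tau X(t_1),
\]
where the last constant does not depend on $K$. We require in addition that $C\tau\le\frac12$. Then $X(t_1)$ is bounded in terms of $K$. After finitely many steps, $X(T)$ is bounded independently of $v$ and $\mu$.

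\emph{Step 4: Uniqueness.} Given two smooth solutions, choose $I'$ for both and take the data from Remark \ref{rem:data}. By Theorem \ref{thm:main}, both concentrations are within $C\e$ of the same function $u_\e$ on $\Oe$. So they agree, and by Step 1 the heights agree as well.
\end{proof}

\subsection{The averaged model}\label{sec:avg}

\begin{proof}[Proof of Theorem \ref{thm:avg}(i)]
Let $(u,R)$ be a weak macroscopic solution. By \eqref{eq:barrier}, $R$ stays in $[\uR,\oR]$. On this interval $\theta$ is a smooth positive function of $R$. The tensor $D^*$ is coercive and Lipschitz in $R$, uniformly in $x$. In particular, $\partial_t\theta$ and $\partial_tD^*$ are bounded. Below, $\|\cdot\|_p$ denotes the norm of $L^p(\Omega_0)$.

\emph{Step 1: Regularity.} Consider the no-flux problem $\theta\partial_tv+b_0v-\nabla\cdot(D^*\nabla v)=G$, with $b_0$ bounded, $G\in L^2((0,T)\times\Omega_0)$ and $v(0)\in H^1(\Omega_0)$. Since $D^*$ is symmetric and $\partial_tD^*$ is bounded, Galerkin's method with the test function $\partial_tv$ gives a solution in
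\[
H^1((0,T),L^2(\Omega_0))\cap L^\infty((0,T),H^1(\Omega_0)).
\]
Let $\bar u$ be this solution for $b_0=0$, $G=\theta f+\beta(u)\partial_t\theta$ and initial value $u^\ini$. Then $v:=u-\bar u$ satisfies
\[
\partial_t(\theta v)-v\,\partial_t\theta-\nabla\cdot(D^*\nabla v)=0,\qquad(\theta v)(0)=0.
\]
The backward problem $-\theta\partial_t\phi-\phi\,\partial_t\theta-\nabla\cdot(D^*\nabla\phi)=v$, $\phi(T)=0$, has a solution in the same class. It is an admissible test function, by mollification in time. Testing with it gives $\iint v^2=0$. Hence $u=\bar u$, and $\partial_tu\in L^2((0,T)\times\Omega_0)$.

For almost every $t$, the function $u(t)$ therefore solves the no-flux problem
\begin{equation}\label{eq:ell}
-\nabla\cdot(D^*\nabla u)=G_0:=\theta(f-\partial_tu)+\beta(u)\partial_t\theta\in L^2(\Omega_0).
\end{equation}
Since $n\le3$, the elliptic maximum estimate of \cite{Stampacchia} gives $\|u\|_\infty\le C(\|G_0\|_2+\|u\|_2)$. Consequently,
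\[
m(t):=1+\|u(t)\|_\infty+\|\partial_tu(t)\|_2+\|G_0(t)\|_2\quad\text{belongs to }L^2(0,T).
\]

\emph{Step 2: A weighted Caccioppoli inequality.} Let $W\in H^1(\Omega_0)$ be bounded. We test \eqref{eq:ell} with $uW^2$ and find
\[
c\|W\nabla u\|_2^2\le\|u\|_\infty\big(\|G_0\|_2\|W\|_4^2+C\|W\nabla u\|_2\|\nabla W\|_2\big).
\]
Since $H^1\subset L^4$, this gives
\begin{equation}\label{eq:cacc}
\|W\nabla u(t)\|_2\le Cm(t)\|W\|_{H^1(\Omega_0)} .
\end{equation}
By truncation, \eqref{eq:cacc} holds for all $W\in H^1(\Omega_0)$.

\emph{Step 3: Comparison.} Let $(\tilde u,\tilde R)$ be a second solution. Put $w:=\tilde u-u$ and $W(t):=\int_0^t|w|\,dt'$. The equations for the radii give, pointwise,
\[
|\tilde R-R|+|\tilde\theta-\theta|+|\tilde D^*-D^*|\le CW,\qquad|\partial_t(\tilde\theta-\theta)|\le C(|w|+W).
\]
By Step 1, $w(0)=0$ and
\[
\tilde\theta\partial_tw-\nabla\cdot\big(\tilde D^*\nabla w+(\tilde D^*-D^*)\nabla u\big)=(\tilde\theta-\theta)(f-\partial_tu)+\beta'w\,\partial_t\tilde\theta+\beta(u)\,\partial_t(\tilde\theta-\theta).
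\]
Testing with $w$, we obtain
\[
\frac d{dt}\int_{\Omega_0}\tilde\theta w^2dx+c\|\nabla w\|_2^2\le C\|W\nabla u\|_2\|\nabla w\|_2+Cm\big(\|W\|_4\|w\|_4+\|w\|_2^2\big).
\]
With \eqref{eq:cacc} and Young's inequality, this becomes
\[
\frac d{dt}\int_{\Omega_0}\tilde\theta w^2dx+c\|w\|_{H^1}^2\le Cm^2\big(\|w\|_2^2+\|W\|_{H^1}^2\big).
\]
Now $\|W(t)\|_{H^1}^2\le T\int_0^t\|w\|_{H^1}^2dt'$. So $\mathcal E(t):=\int_{\Omega_0}\tilde\theta w^2dx+c\int_0^t\|w\|^2_{H^1}dt'$ satisfies $\mathcal E'\le Cm^2\mathcal E$ and $\mathcal E(0)=0$. Since $m^2$ is integrable, $w=0$ and $\tilde R=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}(ii)]
We reflect the microscopic solution to the torus of Remark \ref{rem:box}. There it is a weak solution of \eqref{eq:Pa}--\eqref{eq:Pb}. Let $\kappa$ be the bracket on the right-hand side of the asserted estimate, which we may assume to be finite. Put $Z(t):=\|u_\e-u_0\|_{L^\infty(Q_t)}$.

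The height $h_\e$ is constant on each sphere, and $g_0$ is bounded. So Proposition \ref{prop:comp} applies with $L$ independent of $\e$, and in particular $Z(T)<\infty$. The functions $u_0$ and $R_0$ vary by $O(\e)$ on each cell. Hence \eqref{eq:avg} shows that $\eta:=h_\e-h_0^\e$ satisfies
\[
|\partial_t\eta(t)|_0\le C\big(\e+|\eta(t)|_0+Z(t)\big),\qquad\e|\nabla_{\Ge}\eta|\le C\e .
\]
By Gronwall's lemma, $\delta(t)\le C(\kappa+Z(t))$. Proposition \ref{prop:comp} now gives
\[
Z(t)^q\le C\kappa^q+C\int_0^tZ(t')^q\,dt'.
\]
Therefore $Z(T)\le C\kappa$ and $\delta\le C\kappa$, which is the assertion.
\end{proof}

\section{Conclusion}\label{sec:concl}

The two-scale model for precipitation and dissolution has been derived from a pore-scale problem with a pointwise kinetic law, with the optimal rate for the concentration. Neither averaging nor surface tension is needed. The reason is that diffusion keeps the concentration nearly constant on each cell in $C^{2+\alpha}$. Every piece of the interface then follows the smooth front of the limit problem.

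The result has several limitations. Theorem \ref{thm:main} requires smooth data and small $\e$, and the outer boundary conditions are periodic or reducible to periodic ones. General domains would require an analysis of boundary layers. The interfaces must remain smooth graphs over one reference surface, although their heights need not be small. Complete dissolution, clogging and the formation of corners are therefore not covered. Neither are the fluid flow of \cite{GPPW} and the dilute regimes of \cite{EH}.

\appendix

\section{Calculations for the transformation}\label{app:geo}

Let $h\in C^1(\Gamma)$ have values in $I'$, and put $\Psi(y):=y+h\xi(y)$. Then
\[
\Psi(s+r\nu(s))=s+\big(r+h(s)\zeta(r)\big)\nu(s).
\]
By the choice of $\zeta$ we have $1+h\zeta'\ge c$. So $r\mapsto r+h(s)\zeta(r)$ maps $[0,r_+)$ increasingly onto $[h(s),r_+)$, and $\Psi$ is a bijection from $Y^*$ to $Y^*[h]$. The matrix $F=\nabla\Psi$ is block triangular with respect to $T_s\Gamma\oplus\R\nu(s)$, and $\nabla h$ occurs only in the off-diagonal block. Hence
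\[
J=\big(1+h\zeta'(r)\big)\,\frac{\det\big(\Id+(r+h\zeta(r))\mathcal W\big)}{\det(\Id+r\mathcal W)} .
\]
On the support of $\zeta$, both $r$ and $r+h\zeta(r)$ lie in a compact subset of $I$. This gives the stated properties of $J$.

On $\Gamma$ we have $F=\Id+h\mathcal W+\nu\otimes\nabla_\Gamma h$. Thus $F^{-T}\nu=N(s,h,\nabla_\Gamma h)$ and $N\cdot\nu=1$. It follows that $\Gamma[h]$ has the unit normal $N/|N|$, the surface element $J|N|\,d\sigma$, and the normal velocity $\partial_th/|N|$. This proves the first two identities in \eqref{eq:eff}. On the scale $\e$ we get $V_\e=\e\partial_th/|N|$, which gives \eqref{eq:Pc}.

For $u=\hat u\circ S$, with $F=\nabla S$ as in \eqref{eq:coef}, the chain rule and Piola's identity give
\[
(\partial_t\hat u)\circ S=\partial_tu-F^{-1}\partial_tS\cdot\nabla u,\qquad J\big(\nabla\cdot(D\nabla\hat u)\big)\circ S=\nabla\cdot(A\nabla u).
\]
On $\Ge$ we have $A\nabla u\cdot\nu^\e=J|N|\,(D\nabla\hat u\cdot\nu_\e)\circ S$. These formulas yield \eqref{eq:Pa} and \eqref{eq:Pb}.

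Finally, $\Psi-y$ is periodic. So $(p\cdot y+w)\circ\Psi=p\cdot y+\tilde w$ defines a bijection between periodic functions $w$ on $Y^*[h]$ and $\tilde w$ on $Y^*$. The minimum defining $D^*$ therefore equals $\min_{\tilde w}\int_{Y^*}A_0(p+\nabla\tilde w)\cdot(p+\nabla\tilde w)\,dy$. This proves the last identity in \eqref{eq:eff}.

\section{Linear estimates}\label{app:lin}

We use the following standard results. Throughout, $a$ is a bounded, symmetric, uniformly elliptic matrix field.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} \emph{Sobolev and trace inequalities.} By \cite{ACDP}, functions in $H^1(\Oe)$ can be extended to a period box of $\Omega$, with bounds for the $L^2$-norms of the function and of its gradient that are uniform in $\e$. With $r=2(n+2)/n$, the Gagliardo--Nirenberg inequality then gives
\[
\|w\|^r_{L^r(\Oe)}\le C\|w\|_{H^1(\Oe)}^2\|w\|_{L^2(\Oe)}^{4/n}.
\]
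The divergence theorem, applied to $|\phi|\xi^\e$, gives
\[
\e\|\phi\|_{L^1(\Ge)}\le C\big(\|\phi\|_{L^1(\Oe)}+\e\|\nabla\phi\|_{L^1(\Oe)}\big).
\]

\item\label{B2} \emph{Schauder estimates} \cite[Chapter IV, \S5 and \S10]{LSU}. Let $\tau_1\ge1$, and consider
\[
\partial_\tau v-a:\nabla^2v+b\cdot\nabla v=G_0\ \text{ in }(0,\tau_1)\times E,\qquad k\cdot\nabla v+k_0v=G_1\ \text{ on }(0,\tau_1)\times\partial E .
\]
Assume $a,b,G_0\in C^{\alpha/2,\alpha}$ and $k,k_0,G_1\in C^{(1+\alpha)/2,1+\alpha}$, with $k\cdot\nu\ge c$. If $v(0)\in C^{2+\alpha}$ satisfies the boundary condition, there is a unique solution in $C^{1+\alpha/2,2+\alpha}$. It is periodic if the data are, and
\[
\|v\|_{C^{1+\alpha/2,2+\alpha}}\le C\big(\|v\|_{L^\infty}+\|v(0)\|_{C^{2+\alpha}}+\|G_0\|_{C^{\alpha/2,\alpha}}+\|G_1\|_{C^{(1+\alpha)/2,1+\alpha}}\big).
\]
This is the supremum of the local estimates over cylinders of unit size. So $C$ depends only on $E$, $\alpha$ and the bounds for the coefficients, and not on $\tau_1$ or the period. For the Cauchy problem on $\Omega$, coefficients and right-hand side in $C^{l/2,l}$, $l\notin\N$, and a smooth initial value give a unique solution in $C^{1+l/2,2+l}$, with the corresponding bound.

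\item\label{B3} \emph{Conormal problems} \cite{Lieberman}; see also \cite{DZ}. Fix $\e$. Let $w\in C^{(1+\alpha)/2,1+\alpha}(\overline{Q_\tau})$ be a weak solution of
\[
\partial_tw-\nabla\cdot(a\nabla w+G)=G_0\ \text{ in }Q_\tau,\qquad(a\nabla w+G)\cdot\nu^\e=G_1\ \text{ on }(0,\tau)\times\Ge .
\]
Assume that $a,G,G_1\in C^{\alpha/2,\alpha}$, that $G_0$ is bounded, and that $w$, $G$ and $G_1$ vanish at $t=0$. Then
\[
\|w\|_{C^{(1+\alpha)/2,1+\alpha}}\le C\big(\|w\|_{L^\infty}+\|G\|_{C^{\alpha/2,\alpha}}+\|G_1\|_{C^{\alpha/2,\alpha}}+\|G_0\|_{L^\infty}\big).
\]
Extending $w$ by zero to negative times shows that $C$ does not depend on $\tau\le1$.

\item\label{B4} \emph{$L^q$-estimates} \cite{Krylov}. There are $\delta_0,C_0>0$, depending only on $n$, $q$ and the ellipticity constants, with the following property. Let $t\le T$, and let $a$ oscillate by at most $\delta_0$ on all parabolic cylinders of radius $r$ in $(0,t)\times\Omega$. Then
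\[
\|\partial_tv\|_{L^q}+\|\nabla^2v\|_{L^q}\le C_0\|\partial_tv-a:\nabla^2v\|_{L^q}+C(r)\big(\|v\|_{L^q}+\|v(0)\|_{W^{2,q}}\big).
\]
This follows from the estimate for constant coefficients by a partition of unity with bounded overlap. The radius enters only through the terms of lower order.

\item\label{B5} \emph{Transport equations.} Let $l\ge1$, and let $b$ be a continuous tangential field on $[0,T]\times\partial E$ with $\sup_t\|b(t)\|_{C^l}\le K$. Its flow and the inverse flow are bounded in $C^l$ in terms of $K$ and $T$. Integration along the flow shows that $C^1$-solutions of $\partial_t\varphi-b\cdot\nabla\varphi=\psi$ satisfy
\[
\|\varphi(t)\|_{C^l}\le C(K,T)\Big(\|\varphi(0)\|_{C^l}+\int_0^t\|\psi(t')\|_{C^l}\,dt'\Big).
\]
\end{enumerate}

\end{document}
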